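\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=30mm, left=30mm, right=30mm]{geometry}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[Adding machines and solenoids]{Smooth adding machines and solenoids which are not approximated by periodic orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every adding machine can be realized as an invariant Cantor set of a $C^\infty$ diffeomorphism of the plane in such a way that some neighborhood of it contains no other minimal set, and in particular no periodic orbit. Every solenoid is the only compact minimal set of a nonsingular $C^\infty$ flow on $\R^3$ in which no nonempty compact invariant set is movable. This gives a negative answer to a question of K. Kuperberg and \v Sindel\'a\v rov\'a on movable approximations of invariant sets. For homeomorphisms, the planar result holds for all minimal Cantor systems.
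\end{abstract}

\maketitle

\section{Introduction}

The approximation of recurrent motions by periodic ones is a classical theme in the qualitative theory of dynamical systems. It is especially natural for adding machines and for their suspensions, the solenoids. These systems are inverse limits of periodic orbits, and in the familiar examples such periodic orbits are actually present in the phase space and converge to the minimal set.
\medskip

Markus and Meyer \cite{MM80} found solenoids of every type as limits of periodic orbits in generic Hamiltonian systems. Bell and Meyer \cite{BM95}, and Buescu and Stewart \cite{BS95}, proved that every neighborhood of a Lyapunov stable adding machine of a plane homeomorphism contains a periodic orbit. Bell and Meyer also obtained the corresponding statement for stable solenoids of three-dimensional flows, and showed that it fails in higher dimensions. Ortega and Ruiz-Herrera \cite{OR12} proved that in the planar case the periodic points can be chosen with index one. Less is known in the absence of stability. Thomas \cite{T73} showed that a solenoid is never an isolated invariant set of a nonsingular smooth flow on a $3$-manifold. K. Kuperberg \cite{K13} proved that every neighborhood of an adding machine of a plane homeomorphism contains a periodic \emph{point}. Her theorem does not say whether the whole orbit of such a point can be kept in the neighborhood.
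\medskip

There is a related problem in shape theory. A solenoid is not movable in the sense of Borsuk \cite{B69}, but a stable solenoid of a three-dimensional flow forms a movable set together with suitable approximating periodic orbits. This leads to the following question, which is stated in the dissertation of \v Sindel\'a\v rov\'a \cite{S06}.
\medskip

\noindent{\bf Question.} Let $A$ be a compact invariant set of a flow on a $3$-manifold. Does every neighborhood of $A$ contain a movable compact invariant set containing $A$?
\medskip

\noindent Kuperberg \cite{K13} singles out the case of a solenoid in a flow on $\R^3$. \v Sindel\'a\v rov\'a \cite{S06} constructed an unstable minimal set for which the answer is positive. For the shape of the minimal sets of Kuperberg's aperiodic flows, see Hurder and Rechtman \cite{HR16}. We know of no earlier counterexample to the Question, even among continuous flows.
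\medskip

Our purpose is to show that the stability hypothesis cannot be dropped from the theorems of Bell--Meyer and Buescu--Stewart, and that the Question has a negative answer. Both conclusions hold in class $C^\infty$. We write $\Inv(N)$ for the set of points whose full orbit lies in $N$. The results are as follows.

\begin{thm}\label{main}
Let $(K,\tau)$ be an adding machine. Then there are a compactly supported $C^\infty$ diffeomorphism $f$ of $\R^2$, an $f$-invariant Cantor set $C$ with $f|_C$ conjugate to $\tau$, and a compact neighborhood $N$ of $C$ such that
\begin{enumerate}
\item there is a retraction $\rho:\Inv(N)\to C$ commuting with $f$;
\item every nonempty compact invariant subset of $N$ contains $C$.
\end{enumerate}
In particular, $N$ contains no periodic orbit.
\end{thm}

\begin{thm}\label{flow}
Let an adding machine be given.
\begin{enumerate}
\item There is a nonsingular $C^\infty$ flow on $\R^3$ with a minimal set $\Sigma$, conjugate to the suspension of the adding machine, such that every nonempty compact invariant set contains $\Sigma$ as a retract. Thus the solenoid $\Sigma$ is the only compact minimal set, and no nonempty compact invariant set is movable.
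\item Every closed $3$-manifold carries a nonsingular $C^\infty$ flow which has no closed orbit and has such a minimal set $\Sigma$, with a neighborhood containing no nonempty movable compact invariant set.
\end{enumerate}
\end{thm}

\begin{thm}\label{cantor}
Let $\tau$ be any minimal homeomorphism of a Cantor set $K$. Then the conclusions of Theorem \ref{main} hold for some homeomorphism of $\R^2$ in place of the diffeomorphism $f$.
\end{thm}

By the results of Thomas and Kuperberg quoted above, Theorem \ref{main} cannot be improved in two respects: $\Inv(N)$ must be larger than $C$, and periodic points must accumulate on $C$. By suspending Theorem \ref{cantor}, we see that \emph{every} nonmovable suspension of a minimal Cantor system is a counterexample to the Question in some continuous flow on a $3$-manifold. Our diffeomorphisms are not constructed to preserve area, and we do not know whether Theorem \ref{main} holds with this extra requirement.
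\medskip

In the proof of Theorem \ref{main}, each periodic orbit is made to leave $N$ at some moment of its period. As in the method of Anosov and Katok \cite{AK70}, the map $f$ is a limit of maps which are periodic on nested families of disks. At each stage, the points of a line in the current disk leave $N$, while the points away from a thin strip around this line stay close to $C$. The next perturbation is a slow rotation whose relevant orbits jump over the strip. The main point is that the width of the strip may be chosen \emph{after} the size of that perturbation. This is achieved by spreading a large shear over a long slow passage, a device in the spirit of \cite{NRT78}. Theorem \ref{cantor} is proved by a different method, namely by blowing up one orbit to a sequence of arcs, as in the constructions of Denjoy and Rees \cite{R79}.
\medskip

Section 2 collects the definitions and the known results that we use. In Section 3, we construct the perturbation used in one stage. In Section 4, we iterate it and prove Theorem \ref{main}. From this we deduce Theorem \ref{flow} in Section 5. Section 6, which is independent of Sections 3--5, contains the proof of Theorem \ref{cantor}.

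\section{Preliminaries}

\subsection{Adding machines and solenoids}

A set is \emph{invariant} under a homeomorphism or a flow if it is a union of full orbits. A nonempty compact invariant set is \emph{minimal} if it has no other nonempty compact invariant subset.
\medskip

Let $1=q_0<q_1<\cdots$ be integers such that $q_n$ divides $q_{n+1}$ for each $n$. Let $K$ be the inverse limit of the groups $\Z/q_n\Z$ under the natural projections, and let $\tau(\kappa)=\kappa+1$. The system $(K,\tau)$ is an \emph{adding machine}. It is a minimal homeomorphism of a Cantor set. If $(q_n)$ is replaced by a subsequence beginning with $q_0$, we get a conjugate system. The phase space of the suspension of $(K,\tau)$, with return time $1$, is a \emph{solenoid}.

\subsection{Movable compacta}

A compact subset $Y$ of a manifold is \emph{movable} if every neighborhood $P$ of $Y$ contains a neighborhood $P'$ of $Y$ which can be deformed, within $P$, into any given neighborhood of $Y$. This is a topological property of $Y$. Compact polyhedra, and in particular closed orbits, are movable.

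\begin{thm}[Borsuk \cite{B69}; see also \cite{MS82}]\label{borsuk}
A retract of a movable compactum is movable. A solenoid is not movable.
\end{thm}

\subsection{Plugs}

The next result is obtained by breaking the closed orbits of Wilson's plug \cite{W66} with Kuperberg's plug \cite{K94}; see \cite[Section 4]{KK96}. It is needed only for Theorem \ref{flow}(2).

\begin{thm}\label{plug}
Let $B$ be a closed disk. There is a nowhere vanishing $C^\infty$ vector field on $B\times[-1,1]$ which is the vertical unit field near the boundary, has no closed orbit, and satisfies the following conditions. An orbit entering at $(z,-1)$ either never leaves, or leaves at $(z,1)$. The set of those $z$ for which it never leaves has nonempty interior.
\end{thm}

\subsection{Infinite compositions}

For a compactly supported smooth map $u:\R^2\to\R^2$, put $\|u\|_k=\max_{0\le j\le k}\sup_z\|D^ju(z)\|$, where the norms are the Euclidean operator norms.

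\begin{lem}\label{conv}
Let $G_1,G_2,\ldots$ be diffeomorphisms of $\R^2$, equal to the identity outside a common compact set, with $\|G_n-\id\|_n\le 4^{-n}$. Then $f_n=G_n\circ\cdots\circ G_1$ converges in the $C^\infty$ topology to a diffeomorphism $f$, and $\|Df-I\|\le 1/2$ everywhere.
\end{lem}

\begin{proof}
The chain rule gives $\|Df_n-I\|\le\prod_j(1+4^{-j})-1<1/2$. Since $f_n-f_{n-1}=(G_n-\id)\circ f_{n-1}$, the sequence converges in $C^1$. Let $k\ge2$, and suppose that the derivatives of $f_n$ of orders $1,\ldots,k-1$ are bounded uniformly in $n$. Then there is a constant $c_k$ such that, for $n\geq k$,
$$\sup\|D^k(f_n-f_{n-1})\|\le 4^{-n}\big(c_k+\sup\|D^kf_{n-1}\|\big).$$
So the sequence $D^kf_n$ is uniformly bounded, and hence uniformly convergent. By induction, $f_n$ converges in every $C^k$. The limit is the sum of the identity and a smooth contraction, so it is a diffeomorphism.
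\end{proof}

\subsection{Some plane topology}

The following facts will be used in Section 6. A map is \emph{monotone} if its fibers are connected.

\begin{thm}\label{plane}
\begin{enumerate}
\item {\rm(Antoine; see \cite[Chap. 13]{M77})} Every homeomorphism between totally disconnected compact subsets of $\R^2$ extends to a homeomorphism of $\R^2$.
\item {\rm(Youngs \cite{Y48})} Every monotone continuous map of $\mathbb S^2$ onto itself is a uniform limit of homeomorphisms.
\item {\rm(Brown \cite{Br60})} Let $X$ be a compact metric space. An inverse limit of a sequence of copies of $X$, whose bonding maps are uniform limits of homeomorphisms, is homeomorphic to $X$.
\end{enumerate}
\end{thm}

\section{Existence of a periodic sector with a thin escaping strip}

By a \emph{line} we always mean a straight line through the origin of $\R^2$. For a line $\ell$ and positive numbers $R,a,\eta$, write
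\begin{gather*}
\Omega(R,\ell)=\ell\cup\{z:|z|\ge R\},\qquad A(R,\ell)=\ell\cap\{z:|z|\le R+1\},\\
Z(a,\ell,\eta)=\{z:|z|\le a,\ \dist(z,\ell)\ge\eta\}.
\end{gather*}
In the application, the orbits of the points of $\Omega(R,\ell)$ will leave $N$, and the Cantor set will lie in the orbit of $Z(a,\ell,\eta)$. Let $\mathcal G(R,k,\epsilon)$ be the set of $C^\infty$ diffeomorphisms $g$ of $\R^2$ which are the identity on $\{|z|\ge R+1\}$ and satisfy $\|g-\id\|_k<\epsilon$.
\medskip

The order of the quantifiers in the next proposition is essential. The width $\eta$ is chosen before $U$, and the chart $e$ is chosen before the new width $\eta'$.

\begin{prop}\label{key}
Given $R>a>0$, $k\ge1$ and $\epsilon>0$, there is $\eta\in(0,a)$ with the following property.

For every line $\ell$, every open set $U\supset\Omega(R,\ell)$ and every $\delta>0$, there are a smooth embedding $e:\R^2\to\{|z|<R+1\}$, with image $E$, and numbers $R'>a'>0$ such that the following holds. For every $\eta'\in(0,a')$ and every sufficiently large integer $m$, there are $g\in\mathcal G(R,k,\epsilon)$ and a line $\ell'$ satisfying:
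\begin{enumerate}
\item $E,g(E),\ldots,g^{m-1}(E)$ are pairwise disjoint, and $g^m=\id$ on $E$;
\item the forward $g$-orbit of every point of $\R^2$ meets $U\cup E$;
\item the $g$-orbit of every point of $e(\Omega(R',\ell'))$ meets $U$;
\item for each $j\in\Z$, the set $g^j(e(Z(a',\ell',\eta')))$ is contained in $Z(a,\ell,\eta)$ and has diameter less than $\delta$;
\item each point of $E$ is at distance less than $\epsilon$ from $A(R,\ell)$, and $\diam e(A(R',\ell'))<\epsilon$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $\mathcal G(R,k,\epsilon)$ is invariant under conjugation by rotations, so we may suppose that $\ell$ is the horizontal axis. We use polar coordinates $(r,\theta)$ and proceed in four steps.
\medskip

{\bf Step 1. The choice of $\eta$.}
Take a smooth function $\psi:[0,\infty)\to[0,1]$ which is positive exactly on $(0,R+1)$, is flat at $0$, and equals $1$ on $[a/4,3a/4]$. Take a smooth $\pi$-periodic function $\sigma:\R\to[0,1]$ which equals $1$ on $[-\pi/4,\pi/4]$ and vanishes on $I=[3\pi/8,5\pi/8]$. For $v>0$, the vector field
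$$Y=v\,\psi(r)\sigma(\theta)\,\partial_\theta$$
is smooth on $\R^2$, since $\psi$ is flat at $0$. Fix $v\in(0,1/2)$ so small that $v(R+1)<\epsilon/4$ and that the time-one map of $Y$ belongs to $\mathcal G(R,k,\epsilon)$. Put
$$\eta=\frac a4\sin\frac v4 .$$

{\bf Step 2. The choice of $e$, $a'$ and $R'$.}
Let $U$ and $\delta$ be given. Take $r_1\in(0,a/4)$ with $\{|z|\le r_1\}\subset U$, and put $J=(r_1/2,R+1/2)$. For $r\in J$ and $|t|\le1$, let $p(r,t)$ be the point with polar coordinates $(r,v\psi(r)t)$. Since $\ell\subset U$, there is $\gamma\in(0,1/4)$ such that
\begin{equation}\label{gamma}
p(r,t)\in U\quad\text{for } r\in[r_1,R]\text{ and } |t|\le\gamma .
\end{equation}
Take increasing diffeomorphisms $\alpha:\R\to(0,1)$ and $\beta:\R\to J$ with $\alpha(0)=1/2$ and $\beta(0)=a/2$. Define
$$e(x,y)=p(\beta(y),\alpha(x)).$$
This is a smooth embedding, with image $E=\{p(r,t):r\in J,\ 0<t<1\}$.

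Let $s=\min\{1/4,\ a/4,\ \delta/(4+4a)\}$. Choose $a'>0$ and then $R'>a'$ so that, for $z=(x,y)$,
\begin{align}
|z|\le a'\quad&\Longrightarrow\quad |\alpha(x)-1/2|\le s\ \text{ and }\ |\beta(y)-a/2|\le s,\label{small}\\
|z|\ge R'\quad&\Longrightarrow\quad \alpha(x)\notin[\gamma,1-\gamma]\ \text{ or }\ \beta(y)\notin[r_1,R].\label{large}
\end{align}

{\bf Step 3. The choice of $\ell'$ and $g$.}
Let $\eta'$ be given. Take $w>0$ so small that $w(R'+1)<\eta'/2$, and that $|\beta(y)-a/2|<\epsilon/8$ whenever $|y|\le w(R'+1)$. Let $\ell'$ be the line $y=wx$. Take a smooth function $b:(0,\infty)\to[0,1]$ which vanishes outside $\beta([-w(R'+1),w(R'+1)])$ and satisfies
\begin{equation}\label{delay}
b(\beta(y))=\alpha(y/w)\quad\text{for } |y|\le wR'.
\end{equation}
The function $b$ does not depend on $m$. Put $m_1=\lfloor m/2\rfloor$, $m_2=m-m_1$, and
$$T_1(r)=m_1+b(r),\qquad T_2(r)=m_2-b(r).$$
We will perturb $Y$ so that, for $r\in J$, the upper and lower halves of the circle of radius $r$ are traversed in times $T_1(r)$ and $T_2(r)$ respectively.

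Let $J^+=[r_1/4,R+3/4]$ and $c=4\pi/(v\min_{J^+}\psi)$. For $m>\max\{c,4\}$, put
$$\sigma_m=\sigma+\frac cm(1-\sigma),\qquad d_m=\int_0^\pi\frac{d\theta}{\sigma_m(\theta)}\le\frac{\pi m}{c}.$$
Fix a smooth $\pi$-periodic function $\chi\ge0$, supported in $(\Int I)+\pi\Z$, with $\int_0^\pi\chi=1$. For $r\in J^+$, $i\in\{1,2\}$ and $\theta\in[(i-1)\pi,i\pi]$, define $S_m(r,\theta)$ by
\begin{equation}\label{speed}
\frac1{S_m(r,\theta)}=\frac1{v\psi(r)\sigma_m(\theta)}+\chi(\theta)\Big(T_i(r)-\frac{d_m}{v\psi(r)}\Big).
\end{equation}
The expression in the large parentheses is positive, because $T_i\ge m/2-1$ and $d_m/(v\psi)\le m/4$. Hence $0<S_m\le v$. Moreover,
\begin{equation}\label{near}
S_m(r,\theta)=v\psi(r)\quad\text{whenever } \dist(\theta,\pi\Z)\le\pi/4 .
\end{equation}
So $S_m$ is a smooth function on $J^+\times\R/2\pi\Z$. By \eqref{speed},
\begin{equation}\label{time}
\int_{(i-1)\pi}^{i\pi}\frac{d\theta}{S_m(r,\theta)}=T_i(r).
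\end{equation}

We check that $S_m\to v\psi\sigma$, uniformly with all derivatives, as $m\to\infty$. Outside the support of $\chi$, the difference of these functions is $(c/m)v\psi(1-\sigma)$. For $\theta\in I+\pi\Z$ we have $\sigma=0$ and
$$\frac1{mS_m}=\frac1{cv\psi(r)}+\chi(\theta)\Big(\frac{T_i(r)}m-\frac{d_m}{m}\cdot\frac1{v\psi(r)}\Big).$$
The right-hand side is at least $1/(cv)$, and each of its derivatives is bounded uniformly in $m$. So each derivative of $mS_m$ is bounded uniformly in $m$ on this set. This proves the convergence.

Fix a smooth function $\lambda:(0,\infty)\to[0,1]$ which equals $1$ on $J$ and is supported in the interior of $J^+$. Put
$$Y_m=\big(\lambda(r)S_m(r,\theta)+(1-\lambda(r))\,v\psi(r)\sigma(\theta)\big)\,\partial_\theta ,$$
and let $g$ be the time-one map of $Y_m$. These fields are supported in $\{|z|\le R+1\}$ and converge to $Y$ in the $C^\infty$ topology. So $g\in\mathcal G(R,k,\epsilon)$ for all large $m$.
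\medskip

{\bf Step 4. Verification of (1)--(5).}
By \eqref{time}, for $r\in J$ the circle of radius $r$ is a closed orbit of $Y_m$ of period $m$. By \eqref{near}, $p(r,t)$ is the image of $p(r,0)$ under the time-$t$ map of $Y_m$ when $|t|\le1$. We use this to extend the definition of $p(r,t)$ to all $t\in\R$. Then
$$g(p(r,t))=p(r,t+1),$$
and $p(r,t)\in\ell$ exactly when $t$ is congruent to $0$ or $T_1(r)$ modulo $m$.

Since $g^j(E)=\{p(r,t):r\in J,\ j<t<j+1\}$, we have (1).

The points with $|z|\le r_1$ or $|z|\ge R$ belong to $U$. Any other point has a forward iterate of the form $p(r,t)$ with $0\le t<1$, and this iterate lies in $\ell\cup E$. So (2) holds.

To prove (3), let $z=(x,y)\in\Omega(R',\ell')$. If $|z|\ge R'$, then \eqref{large} and \eqref{gamma} show that $e(z)$ or $g^{-1}(e(z))$ lies in $U$. Otherwise $y=wx$ and $|y|\le wR'$. Writing $r=\beta(y)$, we get $b(r)=\alpha(x)$ from \eqref{delay}. Hence
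$$g^{m_1}(e(z))=p(r,m_1+\alpha(x))=p(r,T_1(r))\in\ell\subset U .$$

To prove (4), let $z=(x,y)\in Z(a',\ell',\eta')$ and $r=\beta(y)$. Then
$$|y|\ge|y-wx|-w|x|\ge\eta'-wa'>\eta'/2>w(R'+1),$$
so $b(r)=0$. By \eqref{small}, $r\in[a/4,3a/4]$, so $\psi(r)=1$. It follows from \eqref{speed} that $S_m(r,\cdot)$ is the same function for all these values of $r$. Therefore there is a single function $\Theta$, with $0<\Theta'\le v$, such that $g^j(e(z))$ has polar coordinates $(r,\Theta(j+\alpha(x)))$. By \eqref{small}, for fixed $j$ each of these two coordinates ranges in an interval of length at most $2s$. Thus the set in (4) has diameter at most $2s(1+a)<\delta$.

Since $T_1(r)=m_1$, the function $\Theta$ takes values in $\pi\Z$ only at integers. By \eqref{near}, $\Theta'=v$ whenever $\dist(\Theta,\pi\Z)\le\pi/4$. As $\dist(j+\alpha(x),\Z)\ge1/4$, we conclude that $\dist(\Theta(j+\alpha(x)),\pi\Z)\ge v/4$. So the distance from $g^j(e(z))$ to $\ell$ is at least $(a/4)\sin(v/4)=\eta$. This gives (4).

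Finally, $e(x,y)$ is within $v(R+1)<\epsilon/4$ of the point $p(\beta(y),0)\in A(R,\ell)$. If $(x,y)\in A(R',\ell')$, then also $|\beta(y)-a/2|<\epsilon/8$, by the choice of $w$. Both assertions of (5) follow.
\end{proof}

\section{Nonexistence of periodic orbits near an adding machine}

We now prove Theorem \ref{main}. Fix a sequence of integers defining $(K,\tau)$. We will choose a subsequence $(q_n)$ of it, together with diffeomorphisms $f_n$ of $\R^2$, smooth embeddings $e_n:\R^2\to\R^2$, numbers $R_n>a_n>0$, lines $\ell_n$, and open sets $U_n$. Write $E_n=e_n(\R^2)$.

As soon as $e_n$, $R_n$ and $a_n$ are known, we fix $\epsilon_n>0$ so small that:
\begin{itemize}
\item for each $g\in\mathcal G(R_n,n+1,\epsilon_n)$, the diffeomorphism $G$ which equals $e_nge_n^{-1}$ on $E_n$ and is the identity elsewhere satisfies $\|G-\id\|_{n+1}\le4^{-n-1}$;
\item $|e_n(z)-e_n(z')|<2^{-n}$ whenever $|z|,|z'|\le R_n+1$ and $|z-z'|<\epsilon_n$.
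\end{itemize}
We then let $\eta_n\in(0,a_n)$ be the number given by Proposition \ref{key} for $(R_n,a_n,n+1,\epsilon_n)$. Once $\ell_n$ is also known, we put $Z_n=Z(a_n,\ell_n,\eta_n)$. This is a nonempty compact set.
\medskip

To begin, let $q_0=1$, $f_0=e_0=\id$, $R_0=2$, $a_0=1$, and let $\ell_0$ be the horizontal axis. These choices determine $\eta_0$. Put
$$U_0=\{z:|z|>3/2\}\cup\{z:\dist(z,\ell_0)<\eta_0/2\},\qquad N=\R^2\setminus U_0 .$$
Then $N$ is a compact neighborhood of $Z_0$. The following conditions hold for $n=0$, and we will maintain them for all $n$.
\begin{itemize}
\item[(a)] The sets $f_n^i(E_n)$, $0\le i<q_n$, are pairwise disjoint, and $f_n^{q_n}=\id$ on $E_n$.
\item[(b)] $U_n\supset\Omega(R_n,\ell_n)$, and for each $z\in U_n$ there is $0\le i<q_n$ with $f_n^i(e_n(z))\notin N$.
\end{itemize}

Suppose that stage $n$ is complete. Take $\delta_n>0$ such that each of the maps $f_n^i\circ e_n$, $0\le i<q_n$, sends the subsets of $Z_n$ of diameter less than $\delta_n$ to sets of diameter less than $2^{-n-1}$. Applying Proposition \ref{key} to $\ell_n$, $U_n$ and $\delta_n$, we get $e$, $R'$ and $a'$. Put
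$$e_{n+1}=e_n\circ e,\qquad R_{n+1}=R',\qquad a_{n+1}=a'.$$
These data determine $\epsilon_{n+1}$ and $\eta_{n+1}$. Now take $\eta'=\eta_{n+1}$. Choose $m\geq 2$ so large that the proposition applies, and so that $q_{n+1}=mq_n$ is a term of the defining sequence. We get a diffeomorphism $g_n$ and a line $\ell_{n+1}$. Let $G_{n+1}$ be equal to $e_ng_ne_n^{-1}$ on $E_n$ and to the identity elsewhere, and put
$$f_{n+1}=G_{n+1}\circ f_n,\qquad U_{n+1}=\{z:g_n^j(e(z))\in U_n\text{ for some }0\le j<m\}.$$
By (a),
\begin{equation}\label{tower}
f_{n+1}^{jq_n+i}(e_n(z))=f_n^i(e_n(g_n^j(z)))\qquad(z\in\R^2,\ j\ge0,\ 0\le i<q_n).
\end{equation}
Conditions (a) and (b) for $n+1$ follow from \eqref{tower} and from (1) and (3) of Proposition \ref{key}. This completes the induction.
\medskip

We have $E_{n+1}\subset E_n$, and every $G_n$ is supported in $\{|z|\le3\}$. By Lemma \ref{conv}, the maps $f_n$ converge to a $C^\infty$ diffeomorphism $f$, supported in this disk, with
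\begin{equation}\label{c1}
\|Df-I\|\le1/2 .
\end{equation}
Put $\Gamma_n=f\circ f_n^{-1}$. It is the limit of $G_k\circ\cdots\circ G_{n+1}$ as $k\to\infty$. So it is the identity outside $E_n$, and hence $\Gamma_n(E_n)=E_n$. From $f=\Gamma_n\circ f_n$ and (a), we get
\begin{equation}\label{limit}
f^i=f_n^i\ \text{ on } E_n\ \text{ for } 0\le i<q_n,\qquad f^{q_n}=\Gamma_n=\Gamma_{n+1}\circ G_{n+1}\ \text{ on } E_n .
\end{equation}
Thus $f$ permutes cyclically the disjoint open sets $f^i(E_n)$, $0\le i<q_n$. Let $W_n$ be their union, and let $\Lambda=\Inv(N)$.
\medskip

\noindent{\bf Claim A.} $\Lambda\subset W_n$ for every $n$.

\begin{proof}[Proof of Claim A]
We have $W_0=\R^2$. Suppose that $\Lambda\subset W_n$ and that there is a point $x\in\Lambda\setminus W_{n+1}$. Replacing $x$ by an iterate, we may write $x=e_n(z)$. The orbit of $x$ avoids $E_{n+1}$, while $\Gamma_{n+1}$ preserves $E_{n+1}$ and fixes every point outside it. So \eqref{limit} gives, by induction on $j$,
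$$f^{jq_n}(x)=e_n(g_n^j(z))\qquad(j\ge0).$$
In particular, $e_n(g_n^j(z))\notin E_{n+1}$ for all $j\ge0$. By (2) of Proposition \ref{key}, some $g_n^j(z)$ must then belong to $U_n$. By (b) and \eqref{limit}, the orbit of $x$ leaves $N$. This is impossible, since $x\in\Lambda$.
\end{proof}

For $x\in\Lambda$, let $\pi_n(x)$ be the unique $i\in\Z/q_n\Z$ with $x\in f^i(E_n)$. The maps $\pi_n$ are locally constant, and they are compatible because $E_{n+1}\subset E_n$. So they define a continuous map $\pi:\Lambda\to K$ with $\pi\circ f=\tau\circ\pi$.
\medskip

\noindent{\bf Claim B.} There is a continuous map $h:K\to\Lambda\cap\Int N$ with $f\circ h=h\circ\tau$ and $\pi\circ h=\id$.

\begin{proof}[Proof of Claim B]
For $i\in\Z/q_n\Z$, put $X_{n,i}=f_n^i(e_n(Z_n))$. This is a nonempty compact subset of $f^i(E_n)$. By \eqref{tower}, (4) of Proposition \ref{key}, and the choice of $\delta_n$, we have
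$$X_{n+1,i'}\subset X_{n,i}\quad\text{and}\quad\diam X_{n+1,i'}<2^{-n-1}\qquad\text{whenever } i'\equiv i\pmod{q_n}.$$
So for $\kappa=(\kappa_n)\in K$, the intersection $\bigcap_nX_{n,\kappa_n}$ is a single point $h(\kappa)$, and $h$ is continuous. Both $f_n(h(\kappa))$ and $h(\kappa+1)$ lie in $X_{n,\kappa_n+1}$. Letting $n\to\infty$, we get $f\circ h=h\circ\tau$. Hence $h(K)$ is an invariant subset of $X_{0,0}=Z_0\subset\Int N$. Finally, $h(\kappa)\in f^{\kappa_n}(E_n)$ for all $n$, which means that $\pi(h(\kappa))=\kappa$.
\end{proof}

\noindent{\bf Claim C.} $\pi^{-1}(0)=\{h(0)\}$.

\begin{proof}[Proof of Claim C]
Write $A_n=A(R_n,\ell_n)$. By the choice of $\epsilon_n$, the second assertion of (5) of Proposition \ref{key} at stage $n$ gives $\diam e_{n+1}(A_{n+1})\le2^{-n}$. The first assertion at stage $n+1$ shows that every point of $E_{n+2}$ is within $2^{-n-1}$ of $e_{n+1}(A_{n+1})$. So $\diam E_{n+2}\le2^{1-n}$. Since $\pi^{-1}(0)\subset\bigcap_nE_n$, the claim follows.
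\end{proof}

Put $C=h(K)$ and $\rho=h\circ\pi$. By Claim B, $h$ conjugates $\tau$ to $f|_C$, the set $N$ is a neighborhood of $C$, and $\rho$ is a retraction of $\Lambda$ onto $C$ commuting with $f$. Let $Y$ be a nonempty compact invariant subset of $N$. Then $\pi(Y)=K$, since $\tau$ is minimal. By Claim C, $Y$ contains $h(0)$, and so it contains the orbit closure $C$ of $h(0)$. Theorem \ref{main} is proved.

\section{Nonexistence of movable invariant sets near a solenoid}

Let $f$, $C$, $N$ and $\rho$ be as in Section 4, and let $D=\{|z|\le4\}$. Take a smooth function $\mu:[0,1]\to[0,1]$ which equals $0$ near $0$ and $1$ near $1$. By \eqref{c1}, the maps $F_s=\id+\mu(s)(f-\id)$ are diffeomorphisms of $D$. The curves $s\mapsto(F_s(z),s)$ are the orbit segments of a smooth nonsingular vector field $V_0$ on $D\times\R/\Z$, which equals $\partial_s$ near the boundary. Its flow $\varphi^t$ is the suspension of $f|_D$. Put
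$$\Sigma=\{\varphi^t(z,0):z\in C,\ 0\le t\le1\},\qquad Q=\{\varphi^t(z,0):z\in N,\ 0\le t\le1\}.$$
Then $\Sigma$ is the suspension of the adding machine, and $Q$ is a compact neighborhood of $\Sigma$.

\begin{lem}\label{susp}
Every nonempty compact invariant subset of $Q$ contains $\Sigma$ as a retract. In particular, it is not movable.
\end{lem}

\begin{proof}
The part of $Q$ at the level $s=1/2$ is $\varphi^{1/2}(N\times\{0\})$. So $\Inv(Q)$ is the union of the orbits through $\Inv(N)\times\{0\}$. Since $\rho$ commutes with $f$, the formula $\varphi^t(z,0)\mapsto\varphi^t(\rho(z),0)$ defines a retraction of $\Inv(Q)$ onto $\Sigma$. By Theorem \ref{main}(2), every nonempty compact invariant subset of $Q$ contains $\Sigma$, and we restrict this retraction to it. The last assertion follows from Theorem \ref{borsuk}.
\end{proof}

Let $M$ be a closed $3$-manifold. Since its Euler characteristic is zero, it has a nonsingular smooth vector field. After inserting Wilson's plug \cite{W66} in a flow box, we may suppose that there is a closed orbit whose tubular neighborhood is a solid torus. Near this orbit the field is positively transverse to the meridian disks. So, by a convex interpolation, we can make it equal to $\partial_s$ on a thinner solid torus $D\times\R/\Z$. Replacing it there by $V_0$, we get a nonsingular smooth vector field $V$ on $M$ for which Lemma \ref{susp} holds.

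The next lemma uses a standard argument, going back to \cite{W66}.

\begin{lem}\label{disks}
There are finitely many pairwise disjoint smooth closed disks $D_1,\ldots,D_l$ in $M\setminus\Sigma$, transverse to $V$, whose union meets every orbit not contained in $Q$.
\end{lem}

\begin{proof}
Cover the compact set $M\setminus\Int Q$ by finitely many closed flow boxes disjoint from $\Sigma$. We treat them one at a time. Let $B\times[-1,1]$ be one of them, regarded as part of a slightly wider flow box which also misses $\Sigma$. Suppose that finitely many disjoint transverse disks have already been chosen. Each segment $\{z\}\times[-1,1]$ meets these disks in a finite set. So each $z\in B$ has a closed disk neighborhood $B_z$ such that $B_z\times\{t\}$ misses them for all $t$ in some open interval. Finitely many of the disks $B_z$ cover $B$. We place them at pairwise distinct such levels $t$ and add them to our family. The enlarged family is pairwise disjoint, and it meets every orbit through $B\times[-1,1]$.
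\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
(1) Take $M=\mathbb S^3$. As $\Sigma$ is one-dimensional, $\mathbb S^3\setminus\Sigma$ is connected. Thicken the disks $D_i$ to disjoint smooth closed balls in $\mathbb S^3\setminus\Sigma$, and join these by thin tubes to form one smooth closed ball $P\subset\mathbb S^3\setminus\Sigma$. Multiply $V$ by a smooth nonnegative function which vanishes exactly on $P$ and equals $1$ near $\Sigma$. This defines a nonsingular smooth flow on $\mathbb S^3\setminus P$, which is diffeomorphic to $\R^3$.

Let $Y$ be a nonempty compact invariant set of this flow. The multiplying function is bounded away from $0$ on $Y$, so $Y$ is a union of full orbits of $V$. It misses all the disks $D_i$. By Lemma \ref{disks} it lies in $Q$, and Lemma \ref{susp} gives the conclusion.
\medskip

(2) Take pairwise disjoint flow boxes $D_i'\times[-t_0,t_0]$ in $M\setminus\Sigma$, with $D_i\subset(\Int D_i')\times\{0\}$. In each of them, replace $V$ by a copy of the field in Theorem \ref{plug}, rescaled so as to agree with $V$ near the boundary. We choose the identification of $D_i'$ with $B$ so that $D_i$ is sent into the set of points whose orbits never leave the plug. Let $V'$ be the resulting nonsingular smooth field.

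Suppose that $V'$ has a closed orbit. It is not contained in a plug. Each time it enters one, at a point $(z,-t_0)$, it leaves at $(z,t_0)$, and $z\notin D_i$. Replacing these passages by vertical segments, we get a closed orbit of $V$ which misses all the disks $D_i$. By Lemma \ref{disks} this orbit lies in $Q$, contrary to Lemma \ref{susp}. So $V'$ has no closed orbit.

Finally, let $Q'\subset Q$ be a neighborhood of $\Sigma$ disjoint from the flow boxes. The fields $V$ and $V'$ agree on $Q'$. By Lemma \ref{susp}, $Q'$ contains no nonempty movable compact invariant set of $V'$.
\end{proof}

\section{An extension to all minimal Cantor systems}

This section is devoted to Theorem \ref{cantor}. We regard $K$ as a subset of $\R^2$ and, by Theorem \ref{plane}(1), extend $\tau$ to a homeomorphism $f$ of $\R^2$. Fix a point $p\in K$. We first catch all the nearby orbits outside $K$ in a sequence of disks converging to $p$.

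\begin{lem}\label{catch}
There are a compact neighborhood $O$ of $K$ and pairwise disjoint closed disks $\Delta_1,\Delta_2,\ldots$ in $\R^2\setminus K$, converging to $p$, such that every orbit meeting $O\setminus K$ meets $\bigcup_i\Delta_i$.
\end{lem}

\begin{proof}
The point $p$ is recurrent and not periodic. So there are distinct positive integers $n(k,j)$, where $k\ge1$ and $j=1,2,3$, such that $f^{n(k,j)}(p)\to p$ as $k\to\infty$. These points are distinct and form a discrete set. Hence there are open round disks $B_k$ centered at $p$ such that the sets $f^{n(k,j)}(B_k)$ are pairwise disjoint and converge to $p$ as $k\to\infty$.

Let $B_k'\subset B_k$ be a closed round disk centered at $p$. By minimality, there is $L_k$ such that the sets $f^{-i}(\Int B_k')$, $0\le i\le L_k$, cover $K$. Choose compact neighborhoods $O_1\supset O_2\supset\cdots$ of $K$, with intersection $K$, such that these sets also cover $O_k$. Put $O=O_1$ and
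$$Y_k=B_k'\cap\bigcup_{i=0}^{L_k}f^i(O_k\setminus\Int O_{k+1}).$$
Then $Y_k$ is a nonempty compact subset of $B_k\setminus K$, and every orbit meeting $O\setminus K$ meets some $Y_k$.

Cover $Y_k$ by finitely many closed cells of a hexagonal tiling, so fine that these cells lie in $B_k\setminus K$. Color the tiling with the colors $1,2,3$ so that distinct cells of the same color are disjoint. Apply $f^{n(k,j)}$ to the chosen cells of color $j$. The images, taken over all $k$ and $j$, are the required disks.
\end{proof}

Next we blow up $p$ to an arc, so that $K$ approaches one end of the arc and the disks stay away from that end. Let $L=[0,1]\times\{0\}$. We identify $\mathbb S^2$ with $\R^2\cup\{\infty\}$, and extend homeomorphisms of $\R^2$ by fixing $\infty$.

\begin{lem}\label{blow}
There are a continuous map $\omega:\mathbb S^2\to\mathbb S^2$ fixing $\infty$, and a Cantor set $K_0\subset\R^2$, such that
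\begin{enumerate}
\item $\omega(L)=\{p\}$, and $\omega$ maps $\mathbb S^2\setminus L$ homeomorphically onto $\mathbb S^2\setminus\{p\}$;
\item $\omega$ maps $K_0$ homeomorphically onto $K$;
\item the closure of $\omega^{-1}(\bigcup_i\Delta_i)$ is disjoint from $K_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\omega_0:\mathbb S^2\to\mathbb S^2$ fix $\infty$, collapse the segment $L$ to a point, and map its complement homeomorphically onto the complement of that point. Let $K_0\subset(-\infty,0]\times\{0\}$ be a Cantor set containing the origin. Put $t_i=(1+1/i,0)$, and take $z_i\in\Int\Delta_i$. Each of the sets $\omega_0(K_0\cup\{t_i:i\geq1\})$ and $K\cup\{z_i:i\geq 1\}$ consists of a Cantor set and a sequence of isolated points converging to a point of it. By the homogeneity of the Cantor set and Theorem \ref{plane}(1), there is a homeomorphism $h$ of $\R^2$ such that $\omega_1=h\circ\omega_0$ sends $K_0$ onto $K$, $L$ to $p$, and $t_i$ to $z_i$ for each $i$.

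Let $H=\{(x,y):x>1/2\}$. The open set $\omega_1(H\setminus L)$ contains every $z_i$. Enlarge the $\Delta_i$ slightly to pairwise disjoint closed disks $\Delta_i'\subset\R^2\setminus K$, still converging to $p$, with $\Delta_i\subset\Int\Delta_i'$. There is a homeomorphism $u$ of $\R^2$, equal to the identity outside $\bigcup_i\Delta_i'$, which preserves each $\Delta_i'$ and shrinks $\Delta_i$ into $\omega_1(H\setminus L)$. Then $\omega=u^{-1}\circ\omega_1$ satisfies (1) and (2). Since $\omega^{-1}(\Delta_i)\subset H$ for all $i$, it also satisfies (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{cantor}]
Put
$$X=\{(y_n)\in(\mathbb S^2)^{\Z}:\ \omega(y_{n+1})=f(\omega(y_n))\text{ for all }n\}.$$
Let $F:X\to X$ be the shift, and let $\Pi(y)=\omega(y_0)$. Then $\Pi\circ F=f\circ\Pi$, and $\Pi$ is one-to-one over the complement of the orbit of $p$.
\medskip

\noindent{\bf Claim.} $X$ is homeomorphic to $\mathbb S^2$.
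\medskip

Let $X_k$ be the projection of $X$ to the coordinates with $|n|\le k$. The map $X_k\to\mathbb S^2$ given by $y\mapsto\omega(y_0)$ is one-to-one except over the distinct points $f^{-n}(p)$, $|n|\le k$. Take pairwise disjoint closed disks $A_n$ with $f^{-n}(p)\in\Int A_n$. The coordinate $y_n$ identifies the part of $X_k$ over $A_n$ with $\omega^{-1}(f^n(A_n))$, which is a closed disk by the Schoenflies theorem. So $X_k$ is obtained from $\mathbb S^2$ by replacing finitely many disks with disks, and hence it is a sphere. The projections $X_{k+1}\to X_k$ are onto, and their fibers are points or arcs. Since $X$ is the inverse limit of the $X_k$, the claim follows from (2) and (3) of Theorem \ref{plane}.
\medskip

Removing the fixed point $(\ldots,\infty,\infty,\ldots)$, we may regard $F$ as a homeomorphism of the plane. Put $C=X\cap K_0^{\Z}$. By Lemma \ref{blow}(2), $\Pi|_C$ is a conjugacy between $F|_C$ and $\tau$. By Lemma \ref{blow}(3), $K_0$ has a compact neighborhood $N_0\subset\R^2$ with
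$$\omega(N_0)\subset O\setminus\bigcup_i\Delta_i .$$
Then $N=\{y\in X:y_0\in N_0\}$ is a compact neighborhood of $C$ in the plane.

If $y\in\Inv(N)$, then $f^n(\Pi(y))=\omega(y_n)\in O\setminus\bigcup_i\Delta_i$ for all $n\in\Z$. By Lemma \ref{catch}, $\Pi(y)\in K$. So $\rho=(\Pi|_C)^{-1}\circ\Pi$ is a retraction of $\Inv(N)$ onto $C$ commuting with $F$.

Finally, let $Y$ be a nonempty compact invariant subset of $N$. Then $\Pi(Y)=K$ by minimality. A point of $K$ outside the orbit of $p$ has only one preimage under $\Pi$, and this preimage lies in $C$. So $Y$ meets the minimal set $C$, and therefore contains it.
\end{proof}

\end{document}
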